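# A short proof of the Khémira–Voutier lower bound for $|e^\beta-\alpha|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khémira and Voutier proved an explicit lower bound for $|e^\beta-\alpha|$, where $\alpha$ and $\beta\ne0$ are algebraic. We give a short, self-contained proof, based on one partial fraction identity and Mahler's square system of Hermite–Padé approximants. The proof works under a weaker hypothesis and gives a stronger conclusion.

## 1. Statements

Throughout, $\alpha,\beta\in\mathbb C$ are algebraic, $\beta\neq0$, and $\mathrm h$ is the absolute logarithmic Weil height. Put
$$D=\frac{[\mathbb Q(\alpha,\beta):\mathbb Q]}{[\mathbb R(\alpha,\beta):\mathbb R]},$$
so that $D\ge1$. Let $\mathcal A,\mathcal B\ge1$ be real numbers with
$$D\,\mathrm h(\alpha)-\log\max(1,|\alpha|)\le\log\mathcal A,\qquad D\,\mathrm h(\beta)-\log\max(1,|\beta|)\le\log\mathcal B .$$
Let $d_r=\operatorname{lcm}(1,\dots,r)$, with $d_0=1$. Let $D_{m,r}$ be the largest divisor of $m!$ having no prime factor $\le r$.

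**Theorem A** (Khémira–Voutier [3, Théorème 1.1]). *Let $K\ge1$ and $L\ge2$ be integers and let $E>1$ be real. Suppose that*
$$
\begin{aligned}
KL\log E\ \ge\ & DKL\log2+D(K-1)\log\bigl(e\sqrt{3L}\,d_{L-1}\bigr)+D\log D_{K-1,L-1}\\
&+D\log\Bigl((4e)^{L-1}\min\bigl(d_{L-2}^{K-1},(L-2)!\bigr)\Bigr)+\log\bigl((K-1)!\bigr)\\
&+(K-1)\log(\mathcal B/2)+(L-1)\log(\mathcal A/2)+LE|\beta|+L\log E .
\end{aligned}\tag{1}
$$
*Then $|e^\beta-\alpha|\ge E^{-KL}$.*

We prove the following stronger statement.

**Theorem B.** *Let $n\ge1$ and $L\ge2$ be integers, let $E>1$ be real, and put*
$$H=2^{(n+1)L}\,d_{L-1}^{\,n}\,D_{n,L-1}.$$
*If*
$$E^{nL}\ \ge\ H^D\,\mathcal A^{L-1}\,\mathcal B^{\,n}\,e^{LE|\beta|},\tag{2}$$
*then $|e^\beta-\alpha|>E^{-nL}$.*

**Theorem B implies Theorem A.** Put $n=K-1$. The right side of (1) is the sum of $L\log E$, the logarithm of the right side of (2), and
$$
n\bigl(D\log(e\sqrt{3L})-\log2\bigr)+(L-1)\bigl(D\log(4e)-\log 2\bigr)+D\log\min\bigl(d_{L-2}^{\,n},(L-2)!\bigr)+\log n! .\tag{3}
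$$
All four terms in (3) are nonnegative, so (1) implies (2). The right side of (2) exceeds $1$, which forces $n\ge1$. Theorem B now gives $|e^\beta-\alpha|>E^{-nL}>E^{-KL}$. $\square$

### Previous work and credit

The only proof of Theorem A that I know of is the original one. It follows the interpolation determinant method of Laurent, which Nesterenko and Waldschmidt [8] had used to obtain a general explicit bound for $|e^\beta-\alpha|$.

The approximants used below are classical. The contour integrals are due to Hermite [2]. The square system and the argument that its determinant is a monomial are due to Mahler [4]. Fischler and Rivoal [1] recently used such a system to obtain a transcendence measure for $e^\beta$.

Mahler [5, 6] applied these approximants to prove $|e^b-a|\ge b^{-cb}$ for large positive integers $a,b$, first with $c=40$ and then with $c=33$. Mignotte [7] lowered the constant to about $21$, and Wielonsky [10] to $19.183$.

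I take the denominator $d_{L-1}^{\,n}D_{n,L-1}$ from [3]. The comparison of Schwarz's lemma, with a free parameter $E$, against Liouville's inequality is also as in [3, 8].

### What is new

The contribution is to show that Mahler's system, estimated through the single identity (4) below, gives Theorem A in full and without the four terms (3). It replaces the following parts of the original proof.

| Task | In [3] | Here |
|---|---|---|
| Finding a nonzero number | A new zero estimate and a generalized Vandermonde determinant | Comparing the degree and the order of vanishing of one polynomial |
| Bounding coefficients | Heights of matrices and their duality theorem, multi-index sums, Lagrange multipliers, Gamma function estimates | Cauchy's estimate applied to (4) |
| Controlling derivatives | Fel'dman polynomials and two auxiliary polynomials | No derivatives at $(\beta,\alpha)$ are needed |

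The proof occupies Sections 2 and 3. Beyond elementary algebra and complex analysis, it uses only the product formula and the expression of $\mathrm h$ as a sum over places. Section 4 is a by-product and is not needed for Theorems A and B.

## 2. The approximants

Fix $n\ge1$ and $L\ge2$, and put
$$d=d_{L-1},\qquad \Delta=d^{\,n}D_{n,L-1},\qquad T=2^{nL}\Delta,$$
so that $H=2^LT$. The indices $j,\ell,m$ run over $0,\dots,L-1$.

**Lemma.** *There are polynomials $P_{j\ell}\in\mathbb Z[z]$ of degree at most $n$ such that:*

* **(a)** *the coefficient of $z^k$ in $P_{j\ell}$ has absolute value at most $T/(2^kk!)$;*
* **(b)** *each function $R_j(z)=\sum_\ell P_{j\ell}(z)e^{\ell z}$ vanishes to order at least $nL$ at $0$;*
* **(c)** *$\det\bigl(P_{j\ell}(z)\bigr)=Cz^{nL}$ for some constant $C\ne0$.*

**Proof.** Comparing residues gives the partial fraction expansion
$$
f(t):=\frac{(L-1)!}{t(t-1)\cdots(t-L+1)}=\sum_{m}(-1)^{L-1-m}\binom{L-1}{m}\frac1{t-m}.\tag{4}
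$$
Put $g_j(t)=f(t)^n/(t-j)$. This function has a pole of order exactly $n+1$ at $j$, and a pole of order $n$ at each $\ell\ne j$. Define
$$
c_{j\ell k}=\frac1{2\pi i}\oint_{|u|=1/2}u^k\,g_j(\ell+u)\,du,\qquad
P_{j\ell}(z)=\Delta\sum_{k=0}^n c_{j\ell k}\frac{z^k}{k!}.
$$
Thus $c_{j\ell k}$ is the coefficient of $u^{-k-1}$ in the Laurent expansion of $g_j(\ell+u)$ at $u=0$. In particular,
$$\deg P_{jj}=n,\qquad \deg P_{j\ell}<n\quad(\ell\ne j).\tag{5}$$

*Integrality.* Let $a$ be an integer with $|a|<L$. If $a=0$, then $u/(u+a)=1$. Otherwise $a$ divides $d$, and $u/(u+a)=-\sum_{s\ge1}(-u/a)^s$. In both cases $u/(u+a)$ lies in the ring $\mathbb Z[[u/d]]$. By (4), this ring contains $uf(\ell+u)$, and therefore also
$$u^{n+1}g_j(\ell+u)=\frac{u}{u+\ell-j}\,\bigl(uf(\ell+u)\bigr)^n .$$
Taking the coefficient of $u^{n-k}$ shows that $d^{\,n-k}c_{j\ell k}\in\mathbb Z$ for $0\le k\le n$.

Moreover, $k!$ divides $d^kD_{n,L-1}$. Indeed, for a prime $p<L$ we have $v_p(k!)\le k\le v_p(d^k)$, and for a prime $p\ge L$ we have $v_p(k!)\le v_p(n!)=v_p(D_{n,L-1})$. Hence $P_{j\ell}\in\mathbb Z[z]$.

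*Proof of (a).* If $|u|=1/2$, then $\ell+u$ is at distance at least $1/2$ from every integer. So (4) gives
$$|f(\ell+u)|\le2\sum_m\binom{L-1}m=2^L,$$
and $|g_j(\ell+u)|\le2^{nL+1}$. The integral defining $c_{j\ell k}$ then gives $|c_{j\ell k}|\le2^{nL-k}$.

*Proof of (b).* By the residue theorem,
$$R_j(z)=\frac{\Delta}{2\pi i}\oint e^{zt}g_j(t)\,dt,\tag{6}$$
where the integral is over any circle enclosing $0,\dots,L-1$. Hence $R_j^{(s)}(0)=\frac{\Delta}{2\pi i}\oint t^sg_j(t)\,dt$. Since $g_j(t)=O(|t|^{-nL-1})$ at infinity, letting the radius tend to infinity shows that this vanishes for $s<nL$.

*Proof of (c).* By (5), the diagonal term of the determinant has degree $nL$ and every other term has smaller degree. So the determinant has degree exactly $nL$. For each $\ell\ge1$, add $e^{\ell z}$ times column $\ell$ to column $0$. That column becomes $(R_j(z))_j$, so by (b) the determinant vanishes to order at least $nL$ at $0$. This proves (c). $\square$

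## 3. Proof of Theorem B

Since $\beta\ne0$, the matrix $\bigl(P_{j\ell}(\beta)\bigr)$ is invertible by (c). It therefore does not annihilate the nonzero vector $(1,\alpha,\dots,\alpha^{L-1})$. Fix $j$ such that
$$\xi:=\sum_\ell P_{j\ell}(\beta)\,\alpha^\ell\neq0 .\tag{7}$$

**Lower bound.** This is the usual proof of Liouville's inequality. The polynomial $\sum_\ell P_{j\ell}(X)Y^\ell$ has integer coefficients. By (a), the sum of their absolute values is at most $\sqrt e\,LT\le2^LT=H$.

Let $F=\mathbb Q(\alpha,\beta)$. For each place $v$ of $F$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\mathbb Q$, and put
$$w_v=\frac{[F_v:\mathbb Q_v]}{[\mathbb R(\alpha,\beta):\mathbb R]}.$$
The place $v_0$ given by the inclusion $F\subset\mathbb C$ has weight $1$, and the other archimedean places have total weight $D-1$. The product formula and the formula for the height [9, Chapter 3] read
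$$\prod_v|\xi|_v^{w_v}=1,\qquad \prod_v\max(1,|x|_v)^{w_v}=e^{D\,\mathrm h(x)}\quad(x\in F).$$
At an archimedean place we have
$$|\xi|_v\le H\max(1,|\alpha|_v)^{L-1}\max(1,|\beta|_v)^n,$$
and at a finite place the same bound holds without the factor $H$. Raise these inequalities to the powers $w_v$ and multiply over all $v\ne v_0$. By the conditions on $\mathcal A$ and $\mathcal B$, we obtain
$$|\xi|^{-1}\le H^{D-1}\mathcal A^{L-1}\mathcal B^{\,n}.\tag{8}$$

**Upper bound.** By (a), $|P_{j\ell}(z)|\le Te^{|z|}$, and so $|R_j(z)|\le LTe^{L|z|}$. By (b), the function $R_j(z)/z^{nL}$ is entire. The maximum principle on the disc $|z|\le E|\beta|$ gives
$$|R_j(\beta)|\le LT\,e^{LE|\beta|}E^{-nL}.\tag{9}$$

Put $\varepsilon=|e^\beta-\alpha|$. If $\varepsilon\le1$, expanding $\bigl(e^\beta+(\alpha-e^\beta)\bigr)^\ell$ by the binomial theorem gives
$$|\alpha^\ell-e^{\ell\beta}|\le(2^\ell-1)\,e^{\ell|\beta|}\,\varepsilon.$$
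Multiplying by $|P_{j\ell}(\beta)|\le Te^{|\beta|}$ and summing over $\ell$, we get
$$|\xi-R_j(\beta)|\le(2^L-1-L)\,T\,e^{L|\beta|}\,\varepsilon .\tag{10}$$

**Conclusion.** Suppose that $\varepsilon\le E^{-nL}$. Adding (9) and (10) gives
$$|\xi|\le(2^L-1)\,T\,e^{LE|\beta|}E^{-nL}<H\,e^{LE|\beta|}E^{-nL}.$$
Multiplying this by (8) yields
$$1<H^D\mathcal A^{L-1}\mathcal B^{\,n}e^{LE|\beta|}E^{-nL},$$
which contradicts (2). This proves Theorem B, and with it Theorem A. $\blacksquare$

## 4. A by-product for imaginary quadratic integers

Khémira and Voutier deduce from Theorem A the following statement with $276.55\ldots$ in place of $22$ [3, Corollaire 1.5]. The smaller constant comes from estimating the integral (6) directly, in the manner of Mahler's treatment of rational integers. For rational integers, the bounds of Mignotte and Wielonsky remain better.

**Proposition.** *There is an absolute constant $b_0$ with the following property. If $\alpha,\beta$ are algebraic integers in the same imaginary quadratic field and $|\beta|\ge b_0$, then*
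$$|e^\beta-\alpha|>|\beta|^{-22|\beta|}.$$

**Proof.** Put $b=|\beta|$ and $N=b\log b$. Take $n=\lceil7b\rceil$ and $L=\lceil1.16\log b\rceil$. All terms $o(1)$ below depend only on $b$ and tend to $0$ as $b\to\infty$. We have
$$nL=(8.12+o(1))N,\qquad Lb=(1.16+o(1))N.$$
The prime number theorem, in the form $\log d_r\sim r$, gives
$$\log\Delta\le n\log d_{L-1}+n\log n=(15.12+o(1))N .$$
The number $\xi$ in (7) is a nonzero integer of an imaginary quadratic field, so $|\xi|\ge1$.

In (6), use the circle $|t-(L-1)/2|=7L$. On it, for each $m$,
$$
\bigl|(t-m)\bigl(t-(L-1-m)\bigr)\bigr|=\Bigl|\bigl(t-\tfrac{L-1}2\bigr)^2-\bigl(m-\tfrac{L-1}2\bigr)^2\Bigr|\ge48.75\,L^2 .
$$
Hence $|f(t)|\le(L-1)!\,(48.75\,L^2)^{-L/2}$. Since $\log (L-1)!=L\log L-L+o(L)$ and $1+\frac12\log48.75>2.94$, this is at most $e^{-2.94L}$ for large $L$. On the same circle, $|t-j|\ge6L$ and $|e^{\beta t}|\le e^{7.5Lb}$. Therefore
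$$|R_j(\beta)|\le\tfrac76\,\Delta\,e^{7.5Lb-2.94nL}\le\exp\bigl((15.12+8.7-2.94\cdot8.12+o(1))N\bigr).$$

If $|e^\beta-\alpha|\le e^{-22N}$, then (10) also gives
$$|\xi-R_j(\beta)|\le\exp\bigl((8.12\log2+15.12+1.16-22+o(1))N\bigr).$$
The constants in these two exponents are $-0.0528$ and $-0.091\ldots$, respectively. So $|\xi|<1$ for large $b$, a contradiction. $\square$
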